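# A pairing proof of the Day–Sarkar theorem on Nagy's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Sarkar disproved Nagy's conjecture by showing that a three-part graph can contain more copies of a fixed graph than both the quasi-star and the quasi-clique of the same edge density. The known proofs of their theorem rely on the Nemhauser–Trotter half-integrality theorem. We give a half-page proof that uses no outside result: sort the weights of a fractional independent set, and pair the largest with the smallest. The proof also gives an explicit range of densities.

## 1. The theorem

Let $G$ be a graph on $v$ vertices with independence number $\alpha$. A *fractional independent set* assigns weights $x_u\in[0,1]$ to the vertices so that $x_u+x_w\le1$ for every edge $uw$. The largest possible total weight is denoted by $\alpha^*$.

Fix $\beta\in(0,1)$. For $q\in[0,1]$, let $T_q$ be the $n$-vertex graph called $T_n^e(q)$ in [4]. It has three vertex classes $Y,R,B$, of sizes $yn,rn,bn$ up to rounding, where
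$$
y=q\sqrt\beta,\qquad r=1-\sqrt{1-(1-q^2)\beta},\qquad b=1-y-r .
$$
Its edges are all pairs inside $Y$ and all pairs meeting $R$. Its edge density tends to $\beta$. The *quasi-star* is $S=T_0$ and the *quasi-clique* is $K=T_1$. Since $r(2-r)=(1-q^2)\beta$ and $0\le r\le1$, we have
$$
\tfrac12(1-q^2)\beta\le r\le\beta. \tag{1}
$$

Write $t(G,T_q)$ for the limit, as $n\to\infty$, of the probability that a uniformly random map $V(G)\to V(T_q)$ is a homomorphism. Non-injective maps have probability $O(1/n)$, and we ignore them.

Nagy [6] conjectured that, for every $G$ and $\beta$, either $S$ or $K$ asymptotically maximises the number of copies of $G$. The following theorem refutes this.

**Theorem 1.** *Let $G$ have $v$ vertices, $k$ of them isolated, and suppose that*
$$
\alpha^*>\max\Big(\alpha,\frac{v+k}{2}\Big).
$$
*Fix $q\in(0,1)$ and put $c=\min\big(q,\tfrac12(1-q^2)\big)$. Then*
$$
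t(G,T_q)>\max\big(t(G,K),\,t(G,S)\big)\qquad\text{for all }0<\beta<(c/2)^{2v}.
$$

The case $k=0$, with an unspecified bound on $\beta$, is the main theorem of Day and Sarkar [4, Theorem 1]. The assumption $k=0$ is omitted from their statement, but it appears in the lemma from which they deduce it. Section 3 shows that the term $k$ is necessary, and that Theorem 1 includes every true case of their statement as printed.

### Previous proofs

Day and Sarkar expand $t(G,T_q)$ as a sum over all fractional independent sets with values in $\{0,\frac12,1\}$, and estimate the terms as $\beta\to0$. The leading exponent comes from the theorem of Nemhauser and Trotter [7] that one such weighting attains $\alpha^*$.

Blekherman and Patel [3] disproved the conjecture independently. They describe their argument as fundamentally the same, and they include a proof of half-integrality by perturbing points of the fractional independence polytope.

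Janson, Oleszkiewicz and Ruciński [5] had earlier shown that the maximum density of $G$ has order $\beta^{v-\alpha^*}$. As noted in [4], this also refutes the conjecture. However, their construction is a blow-up of $G$, and the passage from it to $T_q$ in [4, Section 4] again uses half-integrality.

The strongest result is due to Zeng [8]. For $G$ without isolated vertices, the best choice of $T_q$ is optimal among all hosts up to a factor $1+o(1)$ as $\beta\to0$. That proof also uses half-integrality, established through the extreme points of the polytope.

### What is new

The expansion in [4] can be cut down to a single term, but the half-integrality theorem is then still needed to supply that term. Our proof removes this dependence. One application of the pigeonhole principle to the real weights finds a placement of $G$ in $T_q$ that beats both competitors by a factor of order at least $\beta^{-1/2}$. The proof needs no extreme points, perturbation, linear programming duality or matching theory. It also needs no exact counting formula, Taylor expansion or estimate for $b$.

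The graphs $T_q$, and the plan of placing vertices according to their weights and comparing powers of $\beta$, are from [4] (see also [3, 5]). Pairing the two ends of a sorted list is an old device, familiar from the shifting proof of the Erdős–Gallai matching theorem (see [1]). To my knowledge, its use here is new.

Section 2 is the entire proof. Sections 3 and 4 are supplements on which it does not depend.

## 2. Proof of Theorem 1

Put $m=\max(2\alpha,\,v+k)$. This is an integer with $v\le m<2\alpha^*$.

A homomorphism to $K$ must send all $v-k$ non-isolated vertices into the clique, so $t(G,K)=\beta^{(v-k)/2}$. A homomorphism to $S$ must send at least $v-\alpha$ vertices into $R$, because the vertices sent elsewhere are independent. So $t(G,S)\le\binom v\alpha\beta^{v-\alpha}$, by (1) and the union bound. Hence
$$
\max\big(t(G,K),\,t(G,S)\big)\le 2^v\beta^{\,v-m/2}. \tag{2}
$$

Take any fractional independent set of total weight $\alpha^*$. Number the vertices so that $x_1\ge\dots\ge x_v$, and pad this list with zeros to length $m$. Pairing the list with its reverse gives
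$$
(x_1+x_m)+(x_2+x_{m-1})+\dots+(x_m+x_1)=2\alpha^*>m .
$$
So $x_i+x_j>1$ for some $i\le j$ with $i+j=m+1$. Since $x_i\le1$, we have $x_j>0$, and so $j\le v$.

There is no edge $uw$ with $u\le i$ and $w\le j$, as it would have $x_u+x_w\ge x_i+x_j>1$. Thus every edge of $G$ lies inside $\{i+1,\dots,j\}$ or meets $\{j+1,\dots,v\}$. We therefore get a homomorphism to $T_q$ whenever the first of these sets lands in $Y$ and the second lands in $R$, wherever $1,\dots,i$ land. Since $y\ge c\sqrt\beta$ and $r\ge c\beta$,
$$
t(G,T_q)\ \ge\ y^{\,j-i}\,r^{\,v-j}\ \ge\ c^v\beta^{\,v-(i+j)/2}\ =\ c^v\beta^{\,v-(m+1)/2}. \tag{3}
$$
The right side of (3) exceeds the right side of (2) when $\sqrt\beta<(c/2)^v$. ∎

## 3. The exponent and isolated vertices

**The exponent.** The proof of (3) works for every integer $m$ with $v\le m<2\alpha^*$. Under the hypothesis of Theorem 1 we may take $m=\lceil2\alpha^*\rceil-1$, which gives
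$$
t(G,T_q)\ge c^v\beta^{\,v-\alpha^*}\qquad\text{for all }\beta\in(0,1).
$$
So the same argument recovers the exponent found in [4], which is best possible by [5]. It does not give the leading constants computed in [4], but the theorem does not involve them.

**Isolated vertices.** The hypothesis printed in [4, Theorem 1] is $\alpha^*>\max(\alpha,v/2)$. A graph that satisfies it but not our hypothesis has $\alpha^*\le(v+k)/2$. One example is a triangle together with an isolated vertex, for which $\alpha^*=5/2$ and $\alpha=v/2=2$. The conclusion fails for every such graph.

**Proposition 2.** *If $\alpha^*\le(v+k)/2$, then $t(G,T_q)\le t(G,K)$ for all $q$ and $\beta$.*

*Proof.* We use the following result of Alon [2, Theorem B]. Let $F$ be a graph on $h$ vertices, none isolated, such that $|N(X)|\ge|X|$ for all $X\subseteq V(F)$. Here $N(X)$ is the set of vertices with a neighbour in $X$. Then a graph with $\ell$ edges contains at most $(1+O(\ell^{-1/2}))(2\ell)^{h/2}$ labelled copies of $F$.

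If $G$ has no edges, both densities equal $1$. Otherwise, let $F$ be $G$ with its isolated vertices deleted. Then $h=v-k$ and $\alpha^*(F)=\alpha^*-k\le h/2$. For $X\subseteq V(F)$, the weighting $\frac12(1+\mathbf 1_X-\mathbf 1_{N(X)})$ is a fractional independent set of $F$, because an edge with one end in $X$ has its other end in $N(X)$. Its total weight is $\frac12(h+|X|-|N(X)|)$, so $|N(X)|\ge|X|$. Alon's theorem now gives
$$
t(G,T_q)=t(F,T_q)\le\beta^{h/2}=t(G,K).\qquad ∎
$$

## 4. The six-vertex example

Let $G_6$ be the graph with edges $12,13,23,34,45,46$. It has $\alpha=v/2=3$, and the weights $(\frac12,\frac12,\frac12,0,1,1)$ show that $\alpha^*\ge7/2$. So Theorem 1 applies. For this graph, Day and Sarkar obtain a much larger range of densities by enumerating weightings and plotting the resulting functions. Here is a proof of that range which can be checked by hand.

**Proposition 3** ([4, Theorem 4]). *For $0<\beta<0.016$,*
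$$
t(G_6,T_{1/\sqrt2})>t(G_6,K)>t(G_6,S).
$$

*Proof.* We have $t(G_6,K)=\beta^3$. For general $q$, put $p=y+r$. Vertices in $R,Y,B$ have neighbourhoods of relative sizes $1,p,r$ respectively, and the last two neighbourhoods are cliques.

Given the image of vertex 3, the events that the triangle is preserved and that the other three edges are preserved are independent. Their probabilities are as follows.

| Image of vertex 3 | Edges $12,13,23$ | Edges $34,45,46$ |
|---|---|---|
| in $R$ | $\beta$ | $r+yp^2+br^2$ |
| in $Y$ | $p^2$ | $r+yp^2$ |
| in $B$ | $r^2$ | $r$ |

Adding the products with weights $r,y,b$ gives
$$
t(G_6,T_q)=(\beta r+yp^2)(r+yp^2)+(1+\beta)\,b\,r^3. \tag{4}
$$

For $q=0$ we have $y=0$ and $r=\beta/(2-r)<0.6\beta$. Hence $t(G_6,S)\le\beta r^2+2r^3<0.8\beta^3$.

For $q=1/\sqrt2$ we have $\beta=2y^2$, so $y<y_0:=\sqrt{0.008}$. Also $r(2-r)=y^2$, so $y^2/2\le r\le y^2$. Consequently $p\ge y(1+y/2)$ and $b>0.9$. Substituting these bounds in (4) gives
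$$
\begin{aligned}
\frac{t(G_6,T_q)}{y^6}
&\ge\Big(1+2y+\frac{y^2}4\Big)\Big(\frac1{2y}+1+y+\frac{y^2}4\Big)+\frac9{80}\\
&\ge\frac1{2y}+\frac{169}{80}+\frac{25}8y+\frac52y^2=:f(y).
\end{aligned}
$$
On $(0,y_0]$ we have $f'(y)\le-62.5+3.125+5y_0<0$. Since $y_0>0.08944$,
$$
f(y)>f(y_0)=65.625\,y_0+2.1325>8.002 .
$$
Therefore $t(G_6,T_{1/\sqrt2})>8y^6=\beta^3$. ∎
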